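\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Per}{Per}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Facets and Hilbert Bases of Invariant Chains of Cones}
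\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix finitely many matrices with $c$ rows, pad them with zeros to $n$ columns, and let $C_n$ be the cone generated by all their column permutations. Equivariant versions of the Minkowski--Weyl theorem and of Gordan's lemma are known for such chains when $c=1$. We prove both for every $c$. The facet normals of $C_n$ arise from a finite list by repeating and permuting columns, the number of orbits of facets is eventually a polynomial in $n$, and in the rational case the lattice points are generated by a fixed finite set of orbits. For chains that are invariant only under increasing maps, both theorems hold for nonnegative cones with one row, and both fail if either hypothesis is dropped. As an application, we disprove a conjecture of Eriksson, Fienberg, Rinaldo and Sullivant on the facets of marginal cones of three-way tables.
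\end{abstract}
\maketitle

\section{Introduction}

This article is about sequences of polyhedral cones of growing dimension that are generated by finitely many vectors up to symmetry. Let $A_1,\ldots,A_s$ be real $c\times m$ matrices. An injection $\pi\colon[m]\to[n]$ turns $A_i$ into a $c\times n$ matrix $\pi A_i$, whose column $\pi(k)$ is the $k$-th column of $A_i$ and whose other columns are zero. The cones $C_n$ generated by all matrices $\pi A_i$ form a \emph{$\Sym$-chain}. If only increasing injections are used, they form an \emph{$\Inc$-chain}. We also allow a fixed number of coordinates on which the injections act trivially, so that chains of polytopes are included. A chain is \emph{rational} if the $A_i$ are integral.

For ideals, Hilbert's basis theorem holds up to symmetry with any number $c$ of rows of variables, and for both $\Sym$ and $\Inc$ \cite{Co,AH,HS}. Kahle, Le and R\"omer \cite{KLR} began a parallel theory of cones and monoids under these two actions. A basic problem of that theory is whether the Minkowski--Weyl theorem and Gordan's lemma have equivariant versions: do the facets of all the $C_n$, and their monoids of lattice points, admit a finite description? For $\Sym$-chains with one row, Le and R\"omer \cite{LR} gave positive answers for nonnegative cones, and Le \cite{Le} removed the sign condition. Duals of symmetric monoids are studied in \cite{LRV}. Generators with a single column are related to marginal cones and higher Lawrence configurations, for which finiteness results appear in \cite{EFRS,SS}. To our knowledge, both questions have remained open for general $\Sym$-chains with $c\ge2$, and for $\Inc$-chains even with $c=1$. We answer them in all these cases.

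\begin{theorem}\label{thm:MW}
For every $\Sym$-chain $(C_n)$ there is a finite list of vectors such that each facet of each $C_n$ has an inner normal obtained from a vector of the list by repeating and permuting columns.

Moreover, for fixed $d$ and $n\gg0$, the number of $\Sym(n)$-orbits of faces of $C_n$ of codimension $d$ is a polynomial in $n$.
\end{theorem}

We also bound the degree of this polynomial, and we show that the orbits of faces of all dimensions have a rational generating function (Theorem~\ref{thm:count}).

\begin{theorem}\label{thm:Gordan}
For every rational $\Sym$-chain $(C_n)$ there are an integer $N$ and finitely many lattice points of $C_N$ whose $\Sym(n)$-orbits generate the monoid of lattice points of $C_n$ for all $n\ge N$.
\end{theorem}

The dual cones need not stabilize in this way. However, their monoids of lattice points have generators with bounded entries, and the number of orbits in their Hilbert bases is eventually polynomial (Theorem~\ref{thm:dual}).

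For increasing maps the answer differs from the one for ideals.

\begin{theorem}\label{thm:Inc}
Let $(C_n)$ be an $\Inc$-chain with $c=1$ whose generators have nonnegative columns.
\begin{enumerate}[(a)]
\item There is a finite list of vectors such that each facet of each $C_n$ has an inner normal obtained from a vector of the list by replacing columns with runs of consecutive copies.
\item If the chain is rational, there are an integer $N$ and finitely many lattice points of $C_N$ whose images under increasing injections generate the monoid of lattice points of $C_n$ for all $n\ge N$.
\end{enumerate}
Both conclusions fail for a rational $\Inc$-chain with $c=1$ and entries of both signs, and for a nonnegative rational $\Inc$-chain with $c=2$.
\end{theorem}

The list in Theorem~\ref{thm:MW} may require vectors with many distinct columns. For fixed $p\le q$, the cones of two-way margins of $p\times q\times n$ tables form a $\Sym$-chain. Eriksson, Fienberg, Rinaldo and Sullivant \cite{EFRS} conjectured that for $n\ge q$ all their facets are obtained by collapsing to the format $p\times q\times q$.

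\begin{theorem}\label{thm:EFRS}
This conjecture fails for $4\times4\times9$ tables. For $p=q\ge 4$ and $n\gg0$, there are facets that cannot be collapsed to fewer than $2^{\Omega(p)}$ levels of the third factor.
\end{theorem}

Our approach comes from the work of Almousa, Bruegge, Juhnke-Kubitzke, Nagel and Pevzner \cite{ABJNP} on Alexander duals of symmetric squarefree monomial ideals. They record an orbit by the multiplicities of its columns, decide membership in the dual by a matching condition (avoidance up to symmetry), and count orbits as lattice points in a disjoint union of orthants. We apply this plan to the duality of cones, where the matching condition becomes an assignment problem. The new difficulty is that columns range over $\RR^c$ instead of the finite set $\{0,1\}^c$, so that one must first prove that finitely many columns suffice. Two further arguments are borrowed. Lemma~\ref{lem:wqo} adapts the treatment of the matching monoid by Draisma, Eggermont, Krone and Leykin \cite{DEKL}, and the proof of Theorem~\ref{thm:dual} uses an argument of Hemmecke and Schultz \cite{HeS}.

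The article is arranged as follows. Section~\ref{sec:chains} fixes notation and gives membership criteria for $C_n$ and its dual. Section~\ref{sec:blocks} describes the faces of a $\Sym$-chain, and Section~\ref{sec:count} counts them. Hilbert bases are treated in Section~\ref{sec:Hilbert} and $\Inc$-chains in Section~\ref{sec:Inc}. Section~\ref{sec:marginal} contains the application to marginal cones.

\section{Invariant Chains of Cones and Matchings}\label{sec:chains}

\subsection{Invariant chains}

\begin{notation}
Fix integers $c,m\ge1$ and $e\ge0$, and put $E_n=\RR^e\times\RR^{c\times n}$ with the standard inner product. An element $x=(x_0;x_1,\ldots,x_n)$ has \emph{head} $x_0\in\RR^e$ and \emph{columns} $x_j\in\RR^c$. For an injection $\pi\colon[n]\to[n']$, the vector $\pi x\in E_{n'}$ has head $x_0$, column $x_j$ in position $\pi(j)$, and zero columns elsewhere. In particular, $E_n\subset E_{n+1}$.

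Fix vectors $A_i=(b_i;a_{i1},\ldots,a_{im})\in E_m$ for $i\in[s]$. For $n\ge m$ set
\[
C_n=\cone\{\pi A_i\mid i\in[s],\ \pi\colon[m]\to[n]\text{ injective}\}.
\]
We call the vectors $\pi A_i$ the \emph{generators} of $C_n$. In Section~\ref{sec:Inc}, and only there, $\pi$ is required to be increasing.
\end{notation}

The dual cone is $C_n^*=\{y\mid\ip yx\ge0\text{ for all }x\in C_n\}$. A \emph{face} of $C_n$ is a set $F=C_n\cap y^\perp$ with $y\in C_n^*$, and any such $y$ is a \emph{normal} of $F$. A face is the conical hull of the generators it contains. Codimensions are taken in $C_n$, which need not be pointed or full-dimensional. See \cite{Sch} for standard facts on polyhedra.

By Gordan's lemma, the lattice points of a rational polyhedral cone form a finitely generated monoid. If the cone is pointed, the unique minimal generating set is the \emph{Hilbert basis}. It consists of the \emph{irreducible} elements, that is, the nonzero elements that are not a sum of two nonzero elements.

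A quasi-order is a \emph{well-quasi-order} if every infinite sequence has an infinite weakly increasing subsequence. Finite products of well-quasi-orders are well-quasi-orders.

\begin{fact}\label{fact:wqo}
The following sets are well-quasi-ordered:
\begin{enumerate}[(a)]
\item $\NN_0^r$, ordered componentwise (Dickson's lemma);
\item the finite words over $\NN_0^r$, where $u\le v$ if $u_j\le v_{\pi(j)}$ for all $j$ and some increasing injection $\pi$ \cite{Hi};
\item the upper order ideals of $\NN_0^r$, ordered by reverse inclusion \cite{Ma}.
\end{enumerate}
\end{fact}

\subsection{Two membership criteria}

The first criterion is a weighted form of Hall's theorem. It is well known, and integral versions are used in \cite{DEKL,HLT}.

\begin{construction}
Let $T_n$ be the cone of nonnegative vectors $(\lambda,t)=(\lambda_i,t_{ikj})$, where $i\in[s]$, $k\in[m]$ and $j\in[n]$, that satisfy the \emph{row equations} and \emph{capacity inequalities}
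\[
\sum_{j}t_{ikj}=\lambda_i\quad\text{for all }i,k,\qquad\qquad
\sum_k t_{ikj}\le\lambda_i\quad\text{for all }i,j.
\]
Let $\varphi(\lambda,t)\in E_n$ have head $\sum_i\lambda_ib_i$ and $j$-th column $\sum_{i,k}t_{ikj}a_{ik}$.
\end{construction}

\begin{lemma}\label{lem:matching}
One has $\varphi(T_n)=C_n$.
\end{lemma}

\begin{proof}
Every generator lies in $\varphi(T_n)$. Conversely, let $(\lambda,t)\in T_n$ and fix $i$. Append to the $m\times n$ matrix $(t_{ikj})_{k,j}$ another $n-m$ rows, each with $j$-th entry $(\lambda_i-\sum_kt_{ikj})/(n-m)$. All row and column sums of the resulting square matrix equal $\lambda_i$. By Birkhoff's theorem, it is a nonnegative combination of permutation matrices with total weight $\lambda_i$. Their first $m$ rows are matrices of injections, and so $\varphi(\lambda,t)\in C_n$.
\end{proof}

The second criterion reduces membership in $C_n^*$ to a bounded number of columns.

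\begin{construction}\label{con:core}
Let $y\in E_n$. For each pair $(i,k)$, choose a set $J_{ik}$ of $m$ positions $j$ at which $\ip{y_j}{a_{ik}}$ is smallest, and let $\tau_{ik}$ be the largest of these $m$ values. Put $J=\bigcup J_{ik}$. Then $m\le|J|\le sm^2$ and
\begin{equation}\label{eq:core}
\ip{y_j}{a_{ik}}\le\tau_{ik}\ \text{ for }j\in J_{ik},\qquad
\ip{y_j}{a_{ik}}\ge\tau_{ik}\ \text{ for }j\in[n]-J.
\end{equation}
\end{construction}

\begin{lemma}[Core Lemma]\label{lem:core}
Suppose that a vector $y\in E_n$, numbers $\tau_{ik}$, and $m$-element sets $J_{ik}$ with union $J$ satisfy \eqref{eq:core}.
\begin{enumerate}[(a)]
\item If $\ip y{\pi A_i}\ge0$ for all $i$ and all $\pi$ with image in $J$, then $y\in C_n^*$.
\item If $y\in C_n^*$, $\ip y{\pi A_i}=0$ and $\pi(k)\notin J$, then $\ip{y_{\pi(k)}}{a_{ik}}=\tau_{ik}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi(k)\notin J$, then some $j\in J_{ik}$ is not in the image of $\pi$. Redefining $\pi(k)$ to be $j$ lowers $\ip y{\pi A_i}$ by at least $\ip{y_{\pi(k)}}{a_{ik}}-\tau_{ik}\ge0$. This proves (b). Repeating the step until the image lies in $J$ proves (a).
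\end{proof}

\section{The Blocks of a Face}\label{sec:blocks}

In this section we attach to each face a bounded amount of combinatorial data together with a vector of multiplicities.

\begin{definition}
Let $F$ be a face of $C_n$. Two positions $j,j'\in[n]$ are \emph{twins} if $j=j'$ or the transposition $(j\,j')$ maps $F$ to itself. This is an equivalence relation, whose classes we call the \emph{blocks} of $F$. A block is \emph{large} if it has more than $m$ elements. A normal $y$ of $F$ is \emph{adapted} if $y_j=y_{j'}$ holds exactly when $j$ and $j'$ are twins. We then write $y_B$ for the common column on a block $B$.
\end{definition}

Positions carrying equal columns of a normal are always twins. Hence averaging any normal over the permutations that preserve each block gives an adapted normal.

\begin{lemma}\label{lem:few}
Every face has at most $sm^2+2^{sm}$ blocks.
\end{lemma}

\begin{proof}
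Apply Construction~\ref{con:core} to a normal $y$ of the face $F$. For $j\notin J$ put $S(j)=\{(i,k)\mid\ip{y_j}{a_{ik}}=\tau_{ik}\}$. Suppose that $j,j'\notin J$ satisfy $S(j)=S(j')$, and let $\pi A_i\in F$. Whenever $\pi(k)\in\{j,j'\}$, Lemma~\ref{lem:core}(b) gives $\ip{y_j}{a_{ik}}=\ip{y_{j'}}{a_{ik}}$. So $y$ vanishes on $(j\,j')\pi A_i$ as well. Thus $j$ and $j'$ are twins, and the bound follows.
\end{proof}

\begin{definition}
An injection $\pi\colon[m]\to[n]$ induces a map $\bar\pi$ from $[m]$ to the set of blocks of $F$. The \emph{pattern} of $F$ is the set $\{(i,\bar\pi)\mid\pi A_i\in F\}$. The \emph{type} of a block $B$ is the set of pairs $(i,k)$ such that $\beta(k)=B$ for some $(i,\beta)$ in the pattern. Let $U_B\subseteq\RR^c$ be the span of the $a_{ik}$ with $(i,k)$ in the type of $B$, and put $\rk B=\dim U_B$.
\end{definition}

Two injections with the same $\bar\pi$ differ by a permutation preserving each block. So a face is determined by its blocks and its pattern. Consequently, \emph{two faces lie in the same orbit if and only if there is a bijection between their sets of blocks that preserves cardinalities and patterns}. Such a bijection preserves types. The next lemma shows that it is uniquely determined on large blocks, which is why our counts are polynomials and not merely quasi-polynomials.

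\begin{lemma}\label{lem:types}
Let $y$ be an adapted normal of $F$, and let $B\ne B'$ be large blocks. Then $\ip{y_B}{a_{ik}}\le\ip{y_{B'}}{a_{ik}}$ for all $(i,k)$ in the type of $B$. Moreover, $B$ and $B'$ have different types.
\end{lemma}

\begin{proof}
Take $\pi A_i\in F$ with $\pi(k)\in B$, and move $\pi(k)$ to an unused position in $B'$. The value of $y$ on the new generator is $\ip{y_{B'}-y_B}{a_{ik}}$, which is therefore nonnegative. If the types were equal, we would have equality for all pairs in the common type. A transposition of a position in $B$ with one in $B'$ would then map every generator in $F$ into $F$, a contradiction.
\end{proof}

\begin{lemma}[Duplication Lemma]\label{lem:dup}
Let $y$ be an adapted normal of a face $F$ of $C_n$. Let $y'\in E_{n'}$ arise from $y$ by changing the multiplicity of $y_B$ to some number $\ell_B>m$, for each large block $B$. Then $y'$ is an adapted normal of a face $F'$ of $C_{n'}$. Under the natural identification of blocks, $F$ and $F'$ have the same pattern, and
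\[
\dim F'=\dim F+\sum_{B\text{ large}}(\ell_B-|B|)\rk B .
\]
\end{lemma}

\begin{proof}
The value $\ip y{\pi A_i}$ depends only on $(i,\bar\pi)$. A map $\beta$ occurs as some $\bar\pi$ exactly if $|\beta^{-1}(B)|\le|B|$ for all $B$, and this is no restriction for large blocks. Hence $y'\in C_{n'}^*$, and the same pairs $(i,\beta)$ give the value zero for $y$ and $y'$.

If $j$ and $j'$ lie in different blocks of $F$, then $(j\,j')$ moves some generator $\pi A_i\in F$ out of $F$. The image of $\pi$ together with $j$ and $j'$ occupies at most $m+1$ positions of any block, so the same configuration occurs for $y'$. Thus the blocks of $F'$ are exactly the classes of equal columns of $y'$.

For the dimension formula it suffices to add the single position $n+1$ to a large block $B$. For $u\in\RR^c$, let $u^{(j)}$ have column $u$ in position $j$ and all other entries zero. Let $(i,k)$ be in the type of $B$, and take $\pi A_i\in F$ with $j=\pi(k)\in B$. Some $j'\in B$ is unused by $\pi$, and $\pi A_i-(j\,j')\pi A_i=a_{ik}^{(j)}-a_{ik}^{(j')}$. By symmetry, $\spn F$ contains $u^{(j)}-u^{(j')}$ for all $u\in U_B$ and $j,j'\in B$. The same holds for $F'$ and $B\cup\{n+1\}$. A generator in $F'$ that uses position $n+1$ misses some $j'\in B$, so it differs from a generator in $F$ by $u^{(n+1)}-u^{(j')}$ with $u\in U_B$. For any fixed $j\in B$ we conclude that
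\[
\spn F'=\spn F\oplus\{u^{(n+1)}-u^{(j)}\mid u\in U_B\}.\qedhere
\]
\end{proof}

\section{Counting Faces}\label{sec:count}

We now decompose the set of orbits of faces into orthants. Call a face \emph{reduced} if all its blocks have at most $m+1$ elements. By Lemma~\ref{lem:few}, reduced faces of $C_n$ exist only for
\[
n\le n_0:=(m+1)(sm^2+2^{sm}).
\]
Let $\mathcal R$ be a set of representatives of their orbits, which is finite. For $F\in\mathcal R$, let $n(F)$ be the index of the cone of which $F$ is considered a face, and let $L(F)$ be the set of its large blocks. For $\varepsilon\in\NN_0^{L(F)}$, let $F(\varepsilon)$ be the face obtained from Lemma~\ref{lem:dup} by adding $\varepsilon_B$ positions to each $B\in L(F)$.

\begin{prop}\label{prop:orthants}
The faces $F(\varepsilon)$ with $F\in\mathcal R$, $\varepsilon\in\NN_0^{L(F)}$ and $n(F)+\sum_B\varepsilon_B=n$ represent each $\Sym(n)$-orbit of faces of $C_n$ exactly once.
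\end{prop}

\begin{proof}
Shrinking all large blocks of a face to $m+1$ elements gives a reduced face with the same pattern. So every orbit is represented. Suppose that $F(\varepsilon)$ and $F'(\varepsilon')$ lie in the same orbit. The corresponding bijection of blocks shows that $F$ and $F'$ lie in the same orbit, whence $F=F'$. The bijection preserves types, so it fixes each large block by Lemma~\ref{lem:types}. Thus $\varepsilon=\varepsilon'$.
\end{proof}

Let $U\subseteq\RR^c$ be the span of all $a_{ik}$, let $\rho=\dim U$, and let $\ell$ be the number of rays spanned by nonzero columns $a_{ik}$. Denote by $v(\rho,\ell)$ the largest number of vertices of a polyhedron in $\RR^\rho$ defined by $\ell$ inequalities. Clearly $v(\rho,\ell)\le\binom\ell\rho$.

\begin{theorem}\label{thm:count}
If $G$ ranges over representatives of the orbits of faces of $C_n$, then
\[
\sum_{n\ge m}\sum_G z^nt^{\dim G}=\sum_{F\in\mathcal R}\frac{z^{n(F)}\,t^{\dim F}}{\prod_{B\in L(F)}(1-zt^{\rk B})}.
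\]
For fixed $d$ and $n\gg0$, the number of orbits of faces of codimension $d$ is a polynomial in $n$ of degree less than $v(\rho,\ell)$.
\end{theorem}

\begin{proof}
The formula follows from Proposition~\ref{prop:orthants} and Lemma~\ref{lem:dup}. Applied to the face $C_n$, that lemma gives $\dim C_{n+1}=\dim C_n+\rho$ for $n>m$. Hence
\begin{equation}\label{eq:codim}
\codim F(\varepsilon)=\codim F+\sum_{B\in L(F)}(\rho-\rk B)\,\varepsilon_B .
\end{equation}
Fix $F\in\mathcal R$, and let $v$ be its number of large blocks of rank $\rho$. The condition $\codim F(\varepsilon)=d$ leaves finitely many choices for the $\varepsilon_B$ with $\rk B<\rho$ and does not restrict the others. For $n\gg0$, each choice contributes $\binom{n-n_1+v-1}{v-1}$ orbits for some constant $n_1$, or none if $v=0$. This proves polynomiality.

To bound $v$, assume $v\ge1$, take an adapted normal $y$ of $F$, and consider
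\[
Q=\Big\{u\in U\ \Big|\ \ip u{a_{ik}}\ge\min_{B\in L(F)}\ip{y_B}{a_{ik}}\text{ for all }i,k\Big\}.
\]
This polyhedron is defined by $\ell$ inequalities. For $B\in L(F)$, the orthogonal projection of $y_B$ to $U$ lies in $Q$. By Lemma~\ref{lem:types}, it gives equality for all pairs in the type of $B$, so it is a vertex if $\rk B=\rho$. Positions whose columns have the same projection are twins, so these $v$ vertices are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Choose one adapted normal for each $F\in\mathcal R$. By Proposition~\ref{prop:orthants}, this list has the required property. The second assertion is part of Theorem~\ref{thm:count}.
\end{proof}

By \eqref{eq:codim}, the list needs to contain only facet normals of the cones $C_n$ with $n\le n_0$.

\begin{example}
(i) Let $c=1$, $e=0$ and $A_1=(2,-1)$. The facet normals of $C_n$ are the nonconstant vectors in $\{1,2\}^n$. They form $n-1$ orbits, and $v(1,2)=2$.

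(ii) Let $Q=\{u\in\RR^c\mid\ip u{a_i}\ge-1\text{ for }i\in[\ell]\}$ be a polytope with $v$ vertices. Take $e=m=1$ and $A_i=(1;a_i)$. Then $C_n^*$ is the cone over $Q^n$, so $C_n$ has $\binom{n+v-1}{v-1}$ orbits of facets. Already for $c=2$, every degree $v-1\ge2$ occurs. In contrast, the corresponding degree in \cite{ABJNP} is bounded in terms of $c$ alone.
\end{example}

\section{Hilbert Bases}\label{sec:Hilbert}

Throughout this section the vectors $A_i$ are integral.

\subsection{Lattice points of the cones}

We lift lattice points from $C_n$ to $T_n$ and decompose them there. The first step is to bound the denominators of the lifts independently of $n$.

\begin{lemma}[Denominator Lemma]\label{lem:denom}
There is a positive integer $D$ such that, for every $n$ and every lattice point $x\in C_n$, one has $Dx=\varphi(h)$ for some lattice point $h\in T_n$.
\end{lemma}

\begin{proof}
Put $g=e+2sm$, and let $\alpha\ge1$ bound the absolute values of the entries of the $A_i$. Let $\Delta$ be the least common multiple of the nonzero determinants of square integer matrices of size at most $s+gsm$ with entries in $[-\alpha,\alpha]$. We show that $D=\Delta^2$ works.

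The polyhedron $T_n\cap\varphi^{-1}(x)$ is nonempty by Lemma~\ref{lem:matching} and lies in the nonnegative orthant. So it has a vertex $(\lambda,t)$. Call a variable \emph{active} if it is nonzero at this vertex, and set the other variables to zero. The vertex is then the unique solution of the \emph{column equations} $\sum_{i,k}t_{ikj}a_{ik}=x_j$ together with the following \emph{linking equations}: the $e$ equations for the head, the $sm$ row equations, and the capacity inequalities that are tight and have $\lambda_i>0$. Capacity inequalities with $\lambda_i=0$ involve no active variable. Since $\sum_{k,j}t_{ikj}=m\lambda_i$, at most $m$ capacity inequalities are tight for each $i$ with $\lambda_i>0$. So there are at most $g$ linking equations.

Call a position $j$ \emph{dependent} if the family of vectors $a_{ik}$ with $t_{ikj}$ active is linearly dependent. Each dependent position supports a nonzero solution of the homogeneous column equations. If there were more than $g$ such positions, a nontrivial combination of these solutions would also satisfy the homogeneous linking equations, contradicting uniqueness. Hence at most $g$ positions are dependent.

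At every other position, the column equation determines the active variables, and they lie in $\Delta^{-1}\ZZ$ by Cramer's rule. After substituting them, at most $s+gsm$ unknowns remain. They are uniquely determined by a system with integer coefficients in $[-\alpha,\alpha]$ and right-hand sides in $\Delta^{-1}\ZZ$. So they lie in $\Delta^{-2}\ZZ$.
\end{proof}

The second step works for more general lattices. Let $\Lambda_n$ be subgroups of the integer points of $E_n$ with $\pi\Lambda_n\subseteq\Lambda_{n'}$ for all injections $\pi\colon[n]\to[n']$. Examples are the groups of all integer points and the groups generated by the $\pi A_i$. Let $H_n$ be the monoid of lattice points $h\in T_n$ with $\varphi(h)\in D\Lambda_n$.

\begin{lemma}\label{lem:wqo}
The sum $\sum_i\lambda_i$ is bounded on the irreducible elements $(\lambda,t)$ of $H_n$, independently of $n$.
\end{lemma}

\begin{proof}
Suppose that the sum tends to infinity along a sequence of irreducible elements. Pass to a subsequence and a set $I\subsetneq[s]$ such that $\lambda_i$ is constant for $i\in I$, while for $i\notin I$ it is positive and at least doubles at each step. Call a position $j$ \emph{heavy} if $\sum_kt_{ikj}>0$ for some $i\in I$, or if $\sum_kt_{ikj}>\lambda_i/2$ for some $i\notin I$. As $\sum_{k,j}t_{ikj}=m\lambda_i$, the number of heavy positions is bounded. After passing to a further subsequence and permuting positions, the heavy positions are $1,\ldots,p$ for a fixed $p$.

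To each element attach a vector and a word. The vector consists of $\lambda$ and of the numbers $t_{ikj}$ and $\lambda_i-\sum_kt_{ikj}$ for $j\le p$. The letters of the word are the vectors $(t_{ikj})_{i,k}\in\NN_0^{sm}$ for $j>p$. By Fact~\ref{fact:wqo}, the vector and the word of some element are dominated by those of a later element $h'=(\lambda',t')\in H_{n'}$. Let $h=(\lambda,t)\in H_{n'}$ be the image of the earlier element under the corresponding injection, which fixes $1,\ldots,p$.

The difference $h'-h$ is nonnegative and satisfies the row equations. It satisfies the capacity inequalities for $j\le p$ because their slacks were recorded. For $j>p$ and $i\in I$, both sides of the capacity inequality vanish. For $j>p$ and $i\notin I$ we have
\[
\sum_k(t'_{ikj}-t_{ikj})\le\lambda_i'/2\le\lambda_i'-\lambda_i .
\]
Thus $h'-h\in H_{n'}$. Since $h$ and $h'-h$ are nonzero, $h'$ is reducible, a contradiction.
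\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gordan}]
We prove the statement for the monoids $C_n\cap\Lambda_n$. By Lemmas~\ref{lem:matching} and~\ref{lem:denom}, the homomorphism $D^{-1}\varphi$ maps $H_n$ onto $C_n\cap\Lambda_n$. The monoid $H_n$ is generated by its irreducible elements. By Lemma~\ref{lem:wqo}, the irreducible elements of all the $H_n$ fall into finitely many classes up to permuting positions and inserting or deleting zero positions. Choose $N$ such that every class has a representative in $H_N$. The images of these representatives under $D^{-1}\varphi$ have the required property.
\end{proof}

Taking for $\Lambda_n$ the group generated by the $\pi A_i$, we see that normalization preserves finite generation up to symmetry for the monomial algebras of such chains.

\subsection{Lattice points of the dual cones}

Let $M_n^*$ be the monoid of lattice points of $C_n^*$.

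\begin{theorem}\label{thm:dual}
The monoids $M_n^*$ are generated by vectors whose entries are bounded independently of $n$. If $C_n$ is full-dimensional for $n>m$, then the number of $\Sym(n)$-orbits in the Hilbert basis of $M_n^*$ is a polynomial in $n$ for $n\gg0$. The same holds for the number of orbits with a given head.
\end{theorem}

\begin{proof}
Apply Construction~\ref{con:core} to an element of $M_n^*$. After a permutation we have $J=[p]$ with $p\le sm^2$, which leaves finitely many possibilities for the sets $J_{ik}$. Fix one of them. Consider the system in the unknowns $(y,\tau)$ consisting of \eqref{eq:core} and the condition $(y_0;y_1,\ldots,y_p)\in C_p^*$. The given element comes from an integer solution, and by Lemma~\ref{lem:core}(a) every integer solution has $y\in M_n^*$.

Write the unknowns as differences of nonnegative variables and introduce slack variables. The system takes the form
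\[
Pg=0,\qquad Qg+Rw_j=0\quad(p<j\le n),
\]
where $g$ and the $w_j$ are nonnegative integer vectors and the matrices $P,Q,R$ do not depend on $n$. It suffices to bound the entries of the irreducible solutions, and for this we follow \cite{HeS}. If $g=0$, only one $w_j$ is nonzero, and it is one of the finitely many irreducible solutions of $Rw=0$. Suppose there is an infinite sequence of irreducible solutions with $g\ne0$ whose largest entries strictly increase. Attach to each the vector $g$ and the upper order ideal generated by the $w_j$. By Fact~\ref{fact:wqo}, there are a solution $(g,w)$ and a later solution $(g',w')$ such that $g\le g'$ and every $w'_j$ dominates some $w_{\theta(j)}$. Then $(g,(w_{\theta(j)})_j)$ is a nonzero solution below $(g',w')$, and so equals it. This contradicts the growth of the largest entries and proves the first assertion.

Now assume that $C_n^*$ is pointed for $n>m$. The elements of the Hilbert bases have heads in a finite set and columns in a finite set $Y$. Fix a head. The orbit of a vector with this head and columns in $Y$ is given by its vector of multiplicities $\mu\in\NN_0^Y$. Let $y$ be such a vector with $\mu_u>m|Y|$, and let $y^+$ have one more column equal to $u$. Repeating a column that already occurs $m$ times does not affect membership in the dual cone, so $y\in M_n^*$ if and only if $y^+\in M_{n+1}^*$.

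Suppose that one of $y$ and $y^+$ is reducible, and write it as $y'+y''$ with $y'$ irreducible and $y''\ne0$. Among the positions carrying $u$, there are $m+1$ on which $y'$ is constant, and hence $y''$ is constant there too. Repeating or deleting one of these positions in both summands shows that the other of $y$ and $y^+$ is reducible.

Therefore membership in the Hilbert basis depends only on the numbers $\min\{\mu_u,m|Y|+1\}$. Up to finitely many points, the relevant vectors $\mu$ form a finite disjoint union of translated coordinate orthants. In each of them, the number of points with coordinate sum $n$ is eventually a polynomial in $n$.
\end{proof}

\begin{cor}
Let $I_n$ be the ideal generated by the $\Sym(n)$-orbits of fixed monomials in the polynomial ring with variables $x_{ij}$, $i\in[c]$, $j\in[n]$, over a field.
\begin{enumerate}[(a)]
\item The normalized Rees algebra $\bigoplus_k\overline{I_n^k}$ is generated in degrees bounded independently of $n$.
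\item If the monomials are squarefree, the same holds for the symbolic Rees algebra $\bigoplus_k(I_n^\vee)^{(k)}$ of the Alexander dual. In each degree, the number of orbits of its minimal monomial algebra generators is eventually a polynomial in $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $B_i$ be the exponent matrices, let $W$ range over the matrix units, and take $e=1$. The first algebra is the monoid algebra of the lattice points in the cone generated by the vectors $(1;\pi B_i)$ and $(0;W)$. The monomials in $(I_n^\vee)^{(k)}$ are those whose exponent $y$ satisfies $\ip y{\pi B_i}\ge k$ for all $i$ and $\pi$. So the second algebra belongs to the dual of the full-dimensional cone generated by $(-1;\pi B_i)$, $(0;W)$ and $(1;0)$. Apply Theorems~\ref{thm:Gordan} and~\ref{thm:dual}.
\end{proof}

The degree one case of (b) is the polynomiality theorem of \cite{ABJNP}.

\section{The Case of Increasing Maps}\label{sec:Inc}

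In this section $(C_n)$ is an $\Inc$-chain. Columns can no longer be moved past each other, so a different argument is needed.

\subsection{Nonnegative cones with one row}

Assume that $c=1$ and all $a_{ik}\ge0$. We show that any point of $C_n$ stays in the chain when suitable consecutive columns are merged into boundedly many. The induction requires a slightly more general setting.

\begin{definition}
Let $\mathcal W$ be a finite family of nonempty words over $\RR_{\ge0}$. A \emph{placement} of a word $w$ of length $l$ is an increasing injection $\pi\colon[l]\to[n]$, and its \emph{span} is the interval $[\pi(1),\pi(l)]$. A \emph{representation} of $x\in\RR^n$ is an expression $x=\sum_{w,\pi}\mu_{w,\pi}\,\pi w$ with $\mu_{w,\pi}\ge0$. It \emph{uses} the placements with $\mu_{w,\pi}>0$, and its \emph{weights} are the numbers $\sum_\pi\mu_{w,\pi}$ for $w\in\mathcal W$.
\end{definition}

\begin{lemma}[Separation Lemma]\label{lem:sep}
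There is an integer $K$, depending only on $\mathcal W$, with the following property. For every representation of a vector $x\in\RR^n$, there are a representation of $x$ with the same weights and a partition of $[n]$ into at most $K$ intervals such that each placement used by the new representation meets each interval at most once.
\end{lemma}

\begin{proof}
We use induction on the largest length $m$ of a word. For $m=1$ take $K=1$. Let $m\ge2$. The representations of $x$ with the given weights form a polytope. Choose one that maximizes the total length $\sum\mu_{w,\pi}\,(\max\pi-\min\pi)$.
\smallskip

(I) We claim that for each word $w=(a_1,\ldots,a_l)$ with $l\ge2$ there is a number $N$, depending only on $w$, such that no $N$ used placements of $w$ have pairwise disjoint spans.

If $a_1=0$, maximality forces $\pi(1)=1$ for all used placements, and $N=2$ works. The case $a_l=0$ is symmetric. Let $a_1,a_l>0$. Put $s_k=a_1+\cdots+a_k$ and $S=s_l$, let $\alpha$ be the least positive entry of $w$, and choose an integer $N$ with $N\alpha>2S$. Suppose that the used placements $\pi_1,\ldots,\pi_N$ have disjoint spans, numbered from left to right, and put $v=\sum_\nu\pi_\nu w$. For $0<\xi\le NS$, let $Q(\xi)$ be the least $j$ with $v_1+\cdots+v_j\ge\xi$. The function $Q$ is weakly increasing and maps $((\nu-1)S,\nu S]$ into the span of $\pi_\nu$.

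For $\eta\in(0,1]$ and each $k$ with $a_k>0$, define
\[
\pi^\eta(k)=Q\big(N(s_{k-1}+\eta a_k)\big).
\]
If $a_k$ and $a_{k'}$ are consecutive positive entries, the two arguments of $Q$ differ by $N((1-\eta)a_k+\eta a_{k'})\ge N\alpha>2S$. So the whole span of some $\pi_\nu$, which has at least $l$ positions, lies strictly between $\pi^\eta(k)$ and $\pi^\eta(k')$. Putting $\pi^\eta(k)=\pi^\eta(k-1)+1$ when $a_k=0$ therefore gives a placement of $w$. It is a step function of $\eta$. Since $Q^{-1}(j)$ has length $v_j$, the substitutions $\xi=N(s_{k-1}+\eta a_k)$ show that
\[
N\int_0^1\pi^\eta w\,d\eta=v .
\]
This is a second representation of $v$ by placements of $w$, again with weight $N$.

The interval $((\nu-1)a_1,\nu a_1]$ is a translate to the left, possibly by zero, of $((\nu-1)S,(\nu-1)S+a_1]$, on which $Q$ equals $\pi_\nu(1)$. Hence
\[
N\int_0^1\pi^\eta(1)\,d\eta=\sum_{\nu=1}^N\frac1{a_1}\int_{(\nu-1)a_1}^{\nu a_1}Q(\xi)\,d\xi<\sum_{\nu=1}^N\pi_\nu(1).
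\]
The inequality is strict for $\nu=2$, because $Q<\pi_2(1)$ on the nonempty interval $(a_1,S]$. In the same way, $N\int_0^1\pi^\eta(l)\,d\eta\ge\sum_\nu\pi_\nu(l)$. Replacing a small multiple of the first representation of $v$ by the same multiple of the second preserves $x$ and the weights, and it increases the total length. This contradiction proves the claim.
\smallskip

(II) A finite family of intervals without $N$ pairwise disjoint members can be pierced by $N-1$ points. So there is a set $Z\subseteq[n]$, of size bounded in terms of $\mathcal W$, that meets the span of every used placement of a word of length at least two. Partition $[n]$ into the singletons of $Z$ and the maximal intervals of $[n]-Z$. Every used placement meets each part in fewer than $m$ positions.

Thus, on each part $I$, we get a representation of $x|_I$ by the finite family of factors of length less than $m$ of the words in $\mathcal W$. Apply the induction hypothesis to it. Whenever a used placement meets $I$ in a factor $f$, replace that portion by a placement of $f$ in $I$ drawn at random, with probabilities proportional to the coefficients of the new representation of $x|_I$. Do this independently for all parts and take expectations. Since the weight of each factor in each part is unchanged, we obtain a representation of $x$ with the original weights. Together, the partitions of the parts $I$ have the required property.
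\end{proof}

For a weakly increasing surjection $\theta\colon[n]\to[K]$, let $\theta_*\colon E_n\to E_K$ keep the head and add the columns in each fiber of $\theta$.

\begin{prop}\label{prop:merge}
There is an integer $K\ge m$ such that, for all $n\ge K$,
\[
C_n=\bigcup_\theta P_\theta,\qquad\text{where }P_\theta=\{x\in E_n\mid x_1,\ldots,x_n\ge0,\ \theta_*x\in C_K\}
\]
and $\theta$ ranges over the weakly increasing surjections $[n]\to[K]$.
\end{prop}

\begin{proof}
Take $K\ge m$ as in Lemma~\ref{lem:sep} for the words $(a_{i1},\ldots,a_{im})$, and let $x\in C_n$. The head of $x$ depends only on the weights of a representation. Refine the partition given by the lemma to exactly $K$ intervals, and let $\theta$ be the corresponding surjection. Then $\theta\circ\pi$ is an increasing injection for every used placement $\pi$, so $\theta_*x\in C_K$.

Conversely, let $x\in P_\theta$. Choose a random section $\sigma$ of $\theta$ by picking $j$ from its fiber with probability proportional to $x_j$, or arbitrarily if $x$ vanishes on the fiber. Each section is an increasing injection, so $\sigma(\theta_*x)\in C_n$. The expectation of this vector is $x$.
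\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Inc}(a) and (b)]
(a) We may assume $n\ge K$. Fix a finite system of inequalities defining $C_K$. The cone $P_\theta$ is defined by their pullbacks under $\theta_*$ and by $x_j\ge0$. All these normals arise from a finite list by replacing columns with runs of copies. The cones $P_\theta$ of dimension $\dim C_n$ cover $C_n$, as their union is closed and dense in it. So every facet $F$ of $C_n$ contains a facet of such a cone $P_\theta$. That facet is cut out by one of the listed inequalities. On $\spn C_n$ the corresponding functional is a positive multiple of a normal of $F$, and so it is itself a normal of $F$.

(b) Fix a finite generating set of the monoid of lattice points of $C_K$. Let $L$ be the largest sum of the columns of one of its elements, and put $N=K+L$. Let $n\ge N$ and let $x\in P_\theta$ be a lattice point. Write $\theta_*x=\sum_\nu h_\nu$ with $h_\nu$ in the generating set. Two nonnegative integer vectors with the same sum are the margins of a nonnegative integer matrix. Applying this in each fiber of $\theta$, we find lattice points $x^\nu$ with nonnegative columns such that $x=\sum_\nu x^\nu$ and $\theta_*x^\nu=h_\nu$.

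Each $x^\nu$ has at most $L$ nonzero columns. Choose an increasing injection $\sigma\colon[N]\to[n]$ whose image contains their positions and meets every fiber of $\theta$. Then $x^\nu=\sigma x'$ for a lattice point $x'$ with $(\theta\circ\sigma)_*x'=h_\nu$, and $x'\in C_N$ by Proposition~\ref{prop:merge}. Hence any finite generating set of the monoid of lattice points of $C_N$ has the required property.
\end{proof}

\subsection{Two counterexamples}

Put $\gamma=3/2$.

\begin{lemma}\label{lem:gap}
For fixed integers $h_1,\ldots,h_p$, the nonzero numbers $\sum_kh_k\gamma^{j_k}$ with integers $1\le j_1<\cdots<j_p$ are bounded away from zero.
\end{lemma}

\begin{proof}
Suppose that a sequence of them tends to zero. Pass to a subsequence along which each difference $j_{k+1}-j_k$ is constant or tends to infinity. Grouping the terms at constant distance, we write the sum as $\sum_\nu c_\nu\gamma^{i_\nu}$, where the $c_\nu$ are constant, $i_\nu\ge1$ and $i_{\nu+1}-i_\nu\to\infty$. The last term with $c_\nu\ne0$ dominates. So the absolute value is eventually at least $|c_\nu|/2$, a contradiction.
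\end{proof}

The next result completes the proof of Theorem~\ref{thm:Inc}.

\begin{prop}
Let $e=0$, and let $(C_n)$ be the $\Inc$-chain generated either by the row $(-3,2)$ or by the three matrices
\[
\begin{bmatrix}3&0\\0&2\end{bmatrix},\qquad
\begin{bmatrix}1&0\\1&0\end{bmatrix},\qquad
\begin{bmatrix}0&1\\0&1\end{bmatrix}.
\]
For $n\ge3$, the cone $C_n$ is full-dimensional and has a facet whose normal has $n$ distinct columns. The monoid of lattice points of $\bigcup_nC_n$ is not generated by the images of finitely many of its elements under increasing injections.
\end{prop}

\begin{proof}
Put $\psi(x)=\sum_j\gamma^jx_j$ in the first case and $\psi(x)=\sum_j\gamma^j(x_{2,j}-x_{1,j})$ in the second. On the first generator, placed in positions $i<j$, its value is $2(\gamma^j-\gamma^{i+1})$. This is nonnegative and vanishes exactly if $j=i+1$. In the second case, $\psi$ also vanishes on the $n$ generators with a single nonzero column. So $\psi$ vanishes on $cn-1$ distinct generators. They are linearly independent, because their supports are the edges of a path on the $cn$ coordinates. Since $\psi(g)>0$ for some generator $g$, the first assertion follows.

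The numbers $\gamma,\ldots,\gamma^n$ generate the group $3\cdot2^{-n}\ZZ$. Choose an integer point $z\in E_n$ with $\psi(z)=3\cdot2^{-n}$. It is a positive multiple of $g$ plus a linear combination of the generators in the facet. Adding a large integer multiple of the sum of these generators gives a lattice point of $C_n$ with the same value of $\psi$. Thus $\psi$ takes arbitrarily small positive values on the monoid. As $\psi$ is nonnegative there, it does so on every generating set. By Lemma~\ref{lem:gap}, this is impossible for the images of finitely many elements.
\end{proof}

\section{An Application to Marginal Cones}\label{sec:marginal}

Fix $p,q\ge2$. The \emph{marginal cone} $C_n$ consists of the triples of two-way margins of nonnegative $p\times q\times n$ tables. Its faces govern the existence of maximum likelihood estimates in the model with no three-factor interaction \cite{EFRS}. These cones form a $\Sym$-chain with $e=pq$, $c=p+q$ and $m=1$. There is one generator for each cell $(i,j,k)$ of the table, and a functional $(w,u,v)$ takes the value $w_{ij}+u_{ik}+v_{jk}$ on it.

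For a face $F$ and $k\in[n]$, let $G_k$ be the bipartite graph on the $p$ rows and $q$ columns whose edges are the pairs $(i,j)$ such that the generator $(i,j,k)$ lies in $F$. Positions $k$ and $k'$ are twins exactly if $G_k=G_{k'}$.

A facet is obtained by \emph{collapsing} to a smaller format if it is the preimage of a facet of the smaller marginal cone under a map that merges levels of the factors. Merged levels of the third factor are twins. Hence a facet obtained by collapsing to $n'$ levels of that factor has at most $n'$ blocks. In particular, the conjecture of \cite{EFRS} implies that every facet has at most $q$ blocks when $p\le q$.

Let $\Per(r)$ be the number of maximal independent sets of a cycle of length $r$. This is the $r$-th Perrin number \cite{Fu}. It satisfies $\Per(r)=\Per(r-2)+\Per(r-3)$ and grows like $(1.3247\ldots)^r$, and $\Per(8)=10$. Theorem~\ref{thm:EFRS} therefore follows from part (b) of the next result. The construction is related to the rigid subdivisions of products of simplices studied in \cite{HJS}.

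\begin{theorem}
\begin{enumerate}[(a)]
\item Every facet of the marginal cone has at most $\binom{p+q-2}{p-1}$ blocks.
\item If $p=q\ge4$ and $n\ge\Per(2p)-1$, some facet has exactly $\Per(2p)-1$ blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F$ be a facet with normal $(w,u,v)$. Suppose that some $G_k$ is disconnected, and let $Z$ be a component. Consider the functional with $u'_{ik}=1$ for rows $i\in Z$, $v'_{jk}=-1$ for columns $j\in Z$, and all other entries zero. It vanishes on $F$ but not on $C_n$. As $F$ is a facet, all generators on which it vanishes lie in $F$. So the graphs $G_{k'}$ with $k'\ne k$ are complete, and $F$ has at most two blocks.

If all $G_k$ are connected, each of them is a full-dimensional cell of the regular subdivision of $\Delta_{p-1}\times\Delta_{q-1}$ induced by $w$. The number of such cells is at most the normalized volume $\binom{p+q-2}{p-1}$ of this product of simplices (see \cite[Section 6.2]{DRS}).
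\smallskip

(b) Index rows and columns by $\ZZ/p\ZZ$. Let $G$ be the cycle of length $2p$ with edges $(i,i)$ and $(i,i+1)$. Put $w_{ij}=0$ if $(i,j)$ is an edge of $G$, and $w_{ij}=1$ otherwise. For $k\in[n]$, let $S_k\sqcup T_k$ be a maximal independent set of $G$, with $S_k$ a set of rows and $T_k$ a set of columns. Choose these so that $S_1$ consists of all rows, the set of all columns does not occur, and every other maximal independent set occurs. Let $y$ be a functional with the values
\[
w_{ij}+1-\mathbf 1_{S_k}(i)-\mathbf 1_{T_k}(j)
\]
on the generators. By independence these values are nonnegative, and they are not all zero. So $y$ defines a proper face $F$.

The graph $G_k$ consists of $S_k\times T_k$ and of the edges of $G$ that meet $S_k\sqcup T_k$. If $T_k$ is empty, then $G_k=G$. Otherwise $S_k$ and $T_k$ are both nonempty, and $G_k$ is connected by maximality. The edges of $G_k$ outside $G$ determine $S_k$ and $T_k$. Hence $F$ has $\Per(2p)-1$ blocks.

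It remains to show that every functional $(w',u',v')$ vanishing on $F$ agrees on $C_n$ with a multiple of $y$. The functionals with entries $(\alpha_i+\beta_j,-\alpha_i,-\beta_j)$ vanish on $C_n$. Subtracting one of them, we may assume $u'_{i1}=v'_{j1}=0$ for all $i,j$. Since $G_1=G$, it follows that $w'$ vanishes on the edges of $G$.

Fix a row $i$, and choose $k$ such that $S_k=\{i\}$ and $T_k$ consists of all columns except $i$ and $i+1$. The edges of $G$ that meet $T_k$ form a path in $G_k$ on which $w'$ vanishes. So $v'_{jk}$ is constant for $j\in T_k$, and hence so is $w'_{ij}=-u'_{ik}-v'_{jk}$. Thus $w'$ is constant on the non-edges of $G$ in each row. By symmetry, the same holds in each column. Since $p\ge4$, both $(i,i+3)$ and $(i+1,i+3)$ are non-edges. So $w'$ is constant on all non-edges, that is, $w'$ is a multiple of $w$.

After subtracting the same multiple of $y$, we have $w'=0$. Since each $G_k$ is connected, there are constants $\delta_k$ with $u'_{ik}=\delta_k=-v'_{jk}$ for all $i$ and $j$. This functional vanishes on $C_n$. Therefore $F$ is a facet.
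\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJNP} A. Almousa, K. Bruegge, M. Juhnke-Kubitzke, U. Nagel and A. Pevzner, \emph{Alexander duals of symmetric simplicial complexes and Stanley--Reisner ideals}, arXiv:2209.14132.

\bibitem{AH} M. Aschenbrenner and C. J. Hillar, \emph{Finite generation of symmetric ideals}, Trans. Amer. Math. Soc. 359 (2007), 5171--5192.

\bibitem{Co} D. E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra 5 (1967), 267--273.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{DEKL} J. Draisma, R. H. Eggermont, R. Krone and A. Leykin, \emph{Noetherianity for infinite-dimensional toric varieties}, Algebra Number Theory 9 (2015), 1857--1880.

\bibitem{EFRS} N. Eriksson, S. E. Fienberg, A. Rinaldo and S. Sullivant, \emph{Polyhedral conditions for the nonexistence of the MLE for hierarchical log-linear models}, J. Symbolic Comput. 41 (2006), 222--233.

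\bibitem{Fu} Z. F\"uredi, \emph{The number of maximal independent sets in connected graphs}, J. Graph Theory 11 (1987), 463--470.

\bibitem{HeS} R. Hemmecke and R. Schultz, \emph{Decomposition of test sets in stochastic integer programming}, Math. Program. 94 (2003), 323--341.

\bibitem{HJS} S. Herrmann, M. Joswig and D. Speyer, \emph{Dressians, tropical Grassmannians, and their rays}, Forum Math. 26 (2014), 1853--1881.

\bibitem{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{HS} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. 229 (2012), 1--25.

\bibitem{HLT} P. Hofman, J. Leroux and P. Totzke, \emph{Linear combinations of unordered data vectors}, Proceedings of LICS 2017.

\bibitem{KLR} T. Kahle, D. V. Le and T. R\"omer, \emph{Invariant chains in algebra and discrete geometry}, arXiv:2010.15163.

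\bibitem{Le} D. V. Le, \emph{Minkowski--Weyl theorem and Gordan's lemma up to symmetry}, arXiv:2505.11786.

\bibitem{LR} D. V. Le and T. R\"omer, \emph{Theorems of Carath\'eodory, Minkowski--Weyl, and Gordan up to symmetry}, arXiv:2110.10657.

\bibitem{LRV} D. V. Le, T. R\"omer and N. T. Vien, \emph{Duality of monoids up to symmetry}, arXiv:2606.17715.

\bibitem{Ma} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001), 1609--1615.

\bibitem{SS} F. Santos and B. Sturmfels, \emph{Higher Lawrence configurations}, J. Combin. Theory Ser. A 103 (2003), 151--164.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
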